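# Real plane curves with few empty ovals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bézout's theorem for lines and conics bounds the nests of a nonsingular real plane curve. We prove that, in every degree $d$, these bounds are the only restrictions on curves with at most six empty ovals, and on curves with fewer than $d$ ovals. Seven disjoint nests obey one more restriction, and we classify them in every even degree. If the position of the nests is prescribed, Bézout's theorem for all auxiliary curves can underestimate the degree by a factor arbitrarily close to $2$.

## 1. Introduction

### 1.1. Real schemes and Hilbert's 16th problem

The real part of a nonsingular real plane curve is a union of disjoint circles in $\mathbb{RP}^2$. The isotopy type of such a union is called a *real scheme*. A curve of odd degree has one non-contractible component, the *pseudoline*, and a curve of even degree has none. Every other component is an *oval*. It bounds a disc, and we say that it *encloses* the points of this disc.

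An oval is *empty* if it encloses no other oval. A *nest* of *depth* $m$ is a set of $m$ ovals totally ordered by inclusion of their discs. Nests are *disjoint* if their largest discs are disjoint.

A real scheme is *realizable in degree $d$* if it is the scheme of a nonsingular curve of degree $d$. The first part of Hilbert's 16th problem asks which schemes are realizable. Gudkov found the answer for $d=6$ and Viro for $d=7$; see [13]. For $d=8$ it is unknown even for curves with the maximal number of ovals [10].

Here we leave the degree arbitrary and bound the number of empty ovals instead.

### 1.2. Hilbert's restrictions on nests

An oval *separates* a finite set of points if it encloses some of them but not all. The scheme of a curve of degree $d$ has the following two properties, in which the points are taken off the curve.

- **(L)** For any two points, at most $d/2$ ovals enclose one or both of them.
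- **(C)** Any five points are separated by at most $d$ ovals.

They follow from Bézout's theorem for a line and for a conic. Restrictions of this kind go back to Hilbert [8]; see also [13], and [12] for auxiliary curves of higher degree. Lines and conics are also a main tool in the classification of real rational quintics by Itenberg, Mikhalkin and Rau [9].

### 1.3. Classification of curves with few empty ovals

Our main result is the following converse.

**Theorem 1.1.** *Let $d\ge1$. Let $S$ be a real scheme which contains a pseudoline if and only if $d$ is odd. Suppose that $S$ has at most six empty ovals, or fewer than $d$ ovals in all. Then $S$ is realizable in degree $d$ if and only if it satisfies* (L) *and* (C).

The number six cannot be increased, even if one allows an error $o(d)$ in the degree. Indeed, seven disjoint nests of depth $m$ satisfy (L) and (C) for $d=5m$, while the next theorem requires $d\ge 16m/3$.

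**Theorem 1.2.** *If a nonsingular curve of degree $d$ contains seven disjoint nests of depths $m_1\ge\dots\ge m_7\ge1$, then*
$$m_1+m_2\le \frac d2,\qquad m_1+\dots+m_5\le d,\qquad (m_1+\dots+m_7)+m_3\le\frac{3d}2. \tag{1}$$
*Conversely, if $d$ is even and* (1) *holds, the scheme consisting of these seven nests is realizable in degree $d$.*

Our constructions depend on choosing the position of the ovals. The last result shows what happens without this freedom. An arc *crosses* an annulus if it lies in the annulus and joins its two boundary circles. An oval runs *along* an annulus if it lies in the interior of the annulus and separates these circles.

**Theorem 1.3.** *For every $\varepsilon>0$ there are disjoint annuli $A_1,\dots,A_n\subset\mathbb R^2$ with the following properties.*

1. *Every real algebraic curve of degree $e$ contains at most $(1+\varepsilon)ne$ non-overlapping arcs that cross one of the annuli.*
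2. *Every real algebraic curve with $m$ ovals along each annulus has degree at least $(2-\varepsilon)nm$.*

By the first property, counting forced intersections with an auxiliary curve never gives more than $d\ge(1+\varepsilon)nm$ for these annuli.

Theorems 1.1 and 1.2 concern curves whose number of ovals is at most linear in the degree. They do not settle Hilbert's problem for general schemes with seven or more empty ovals.

The main idea is to attach to a scheme a divisor class on a blow-up of the plane, whose multiplicities form the *barcode* of the scheme. When this class is nef, the scheme can be grown from a single singular point (Section 2). The remaining cases use doubled quintics, in the spirit of Wiman [14]. They start from a degeneration of the rational quintic with six elliptic nodes, one of the curves listed in [9].

Section 3 proves the restrictions and Section 4 gives the constructions. The nodal cubics through seven real points, which we use for Theorem 1.2, were studied in [4, 5]. Theorem 1.3 rests on an averaged identity of Abel type. Orevkov [11] used Abel's theorem to restrict complex orientations.

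## 2. Barcodes and blow-ups

### 2.1. The barcode of a real scheme

Ignore the pseudoline. We number the empty ovals of a scheme $T$, and define its *barcode* $\ell_1\ge\ell_2\ge\cdots$, by recursion.

- A single oval has barcode $(1)$.
- If $T$ is obtained by surrounding a non-empty scheme with an oval, keep the numbering and add $1$ to $\ell_1$.
- If $T$ is a disjoint union of several schemes, merge their barcodes into one non-increasing sequence, keeping the order within each of them.

We pad barcodes with zeros. This is the elder rule of persistent homology [3], applied to the nesting tree.

Choose a point $x_i$ inside the $i$-th empty oval. By induction,
$$\ell_i=\#\{\text{ovals enclosing }x_i\text{ but none of }x_1,\dots,x_{i-1}\}. \tag{2}$$
In particular, $\sum\ell_i$ is the number of ovals.

### 2.2. Blow-ups along chains

A *chain* is a real point of the plane followed by finitely many successive infinitely near points on a smooth real arc through it. Let $X$ be the blow-up of the plane at $n\ge2$ points $p_1,\dots,p_n$ that form chains over distinct points.

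Let $H$ be the class of a line and $E_i$ the total transform of $p_i$. Thus $E_i$ is a reduced chain of real rational curves, and its real part is connected. We write
$$(d;m_1,\dots,m_n)=dH-\sum m_iE_i.$$

We use surfaces of three kinds:

- **(a)** $n=6$, no line contains three of the points, and no conic contains all six;
- **(b)** $n$ is arbitrary, and all the points lie on a nonsingular real conic;
- **(c)** $n=7$, and $X$ is a del Pezzo surface of degree $2$.

**Lemma 2.1.** *On these surfaces every nef class $D$ is base point free and has $h^1(D)=0$.*

*Proof.* Harbourne [7, Theorem III.1] proved this for every nef class with $-K\cdot D\ge2$ on a smooth rational surface with $-K$ effective. The case $D=0$ is clear, so we check this inequality for $D\ne0$.

In cases (a) and (c), $-K$ is nef and $K^2\ge2$. The inequality follows from the Hodge index theorem and the congruence $D^2\equiv K\cdot D \pmod 2$.

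In case (b), $-K=H+Q$, where $Q$ is the strict transform of the conic. This settles the case $H\cdot D\ge2$. Otherwise $D^2\ge0$ forces $D=H$ or $D=H-E_i$. ∎

**Lemma 2.2.** *On a surface of kind* (a) *or* (b), *the class $(d;m_1,\dots,m_n)$ is nef if and only if:*

- *the $m_i$ are non-negative and non-increasing along each chain;*
- *$m_i+m_j\le d$ for all $i\ne j$;*
- *in case* (a), *any five of the $m_i$ have sum at most $2d$, and in case* (b), *$\sum m_i\le2d$.*

*Proof.* Each condition is non-negativity on an effective class, so all are necessary.

In case (a), $X$ is a weak del Pezzo surface. Its effective cone is generated by the 27 classes of lines and the $(-2)$-curves [1, 2]. The latter are the differences $E_i-E_j$ of consecutive points of a chain. Hence the conditions suffice.

In case (b), the conditions give non-negativity on exceptional curves, on strict transforms of lines, and on $Q$. Any other irreducible curve $(e;\mu_1,\dots,\mu_n)$ satisfies $\mu_i+\mu_j\le e$ and $\sum\mu_i\le2e$.

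Now, if $a_1\ge a_2\ge\dots\ge0$, $a_1+a_2\le1$ and $\sum a_i\le2$, then
$$\sum a_i^2\le a_1^2+\min(a_1,1-a_1)(2-a_1)\le1.$$
Thus $\sum m_i^2\le d^2$ and $\sum\mu_i^2\le e^2$. The Cauchy–Schwarz inequality gives $\sum m_i\mu_i\le de$. ∎

### 2.3. Inserting ovals

Call an effective real divisor on $X$ *clean* if all its real points are nonsingular and lie outside $\bigcup E_i$. Its real part is then a union of disjoint circles in $\mathbb{RP}^2$ that avoids the blown-up points.

If $D_0$ is nef, the class $2D_0$ contains a divisor without real points. By Lemma 2.1, it is given by the sum of the squares of a real basis of $H^0(D_0)$.

**Lemma 2.3.** *Let $C$ be a clean divisor of nef class $D=(d;2\lambda_1,\dots,2\lambda_n)$. Suppose that $\lambda_i$ exceeds the next $\lambda$ in its chain, or is positive if $p_i$ is the last point of the chain.*

*Then $D+2E_i$ is nef and contains a clean divisor whose real part is a small deformation of $\mathbb RC$. If $p_i$ is the first point of its chain, this class also contains a clean divisor with one additional small oval around $p_i$.*

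*Proof.* The divisor $E_i$ has intersection number $-1$ with its first component, on which $D$ has degree at least $2$. It meets all other irreducible curves non-negatively. Hence $D+E_i$ and $D+2E_i$ are nef.

By Lemma 2.1, $h^1(D+E_i)=0$. Therefore every section of $D+2E_i$ over $E_i$ extends to $X$. This bundle has even non-negative degree on each component of $E_i$. Choose a definite real binary form on each component, and scale these forms to agree at the nodes. Extending, we obtain a real section $G$ of $D+2E_i$ without zeros on $\mathbb RE_i$.

Let $F$ and $s$ be real equations of $C$ and $E_i$. Near $\mathbb RE_i$, the function $f=Fs^2/G$ is locally a unit times a square. Since $\mathbb RE_i$ is connected, we may choose the sign of $G$ so that $f\ge0$ there.

For small $\varepsilon>0$, the divisor $Fs^2+\varepsilon G=0$ has no real points near $\mathbb RE_i$. Elsewhere its real part is a small deformation of $\mathbb RC$. This is the first required divisor.

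The divisor $Fs^2-\varepsilon G=0$ has, in addition, the level set $f=\varepsilon$ near $\mathbb RE_i$. If $p_i$ is first in its chain, $f$ descends to a continuous semialgebraic function near $p_i$, smooth and positive off $p_i$. It has no small positive critical values, so
$$\{0<f\le\varepsilon\}\cong\{f=\varepsilon\}\times(0,\varepsilon].$$
A punctured neighbourhood of $p_i$ has one end at $p_i$. Hence the level set is a single oval around $p_i$. ∎

**Proposition 2.4.** *Let $C$ be a clean divisor of nef class $(d;2\lambda_1,\dots,2\lambda_n)$. For each chain, lying over a point $p$, let $T_p$ be a scheme without pseudoline. Suppose that its barcode is termwise at most the sequence of the $\lambda_i$ along the chain, padded with zeros.*

*Then the scheme obtained from $\mathbb RC$ by inserting each $T_p$ in a small disc around $p$ is realizable in degree $d$.*

*Proof.* If the $\lambda_i$ along some chain exceed the barcode, apply the first part of Lemma 2.3 at the last index where this happens. Repeating this, we may assume equality. We keep the equality during the following two operations.

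*Producing an oval.* Suppose that $T_p$ is an oval surrounding a scheme $T'$, which may be empty. The first term of its barcode exceeds the second. Apply the second part of Lemma 2.3 at $p$, and replace $T_p$ by $T'$.

*Splitting a chain.* Suppose that $T_p$ is the disjoint union of two non-empty schemes $T'$ and $T''$. This can happen only in cases (a) and (b). Their barcodes divide the points of the chain into two sets, where points with $\lambda_i=0$ are assigned arbitrarily.

Move the points of the second set together to a nearby point of a smooth real arc through the chain. In case (b), take this arc on the conic. Blowing up the corresponding sections successively gives a smooth real family of surfaces $X_t$ with $X_0=X$.

For small $t\ne0$, the surface $X_t$ is of the same kind and has two chains in place of one. Our class remains nef by Lemma 2.2. Since $h^1(C)=0$, the equation of $C$ extends to a real section over the family. For small $t$ the resulting divisor is clean, and its real part is a small deformation of $\mathbb RC$. Assign $T'$ and $T''$ to the two new chains.

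After finitely many operations nothing remains to be inserted, and the class is $dH$. We then have a plane curve of degree $d$ whose real part is nonsingular and has the required scheme. A small perturbation removes its imaginary singular points. ∎

## 3. Restrictions

### 3.1. Lines and conics

To prove (L) and (C), move the points slightly into general position. The line through two points meets at least twice every oval that encloses one of them. The real conic through five points is a circle, so it meets at least twice every oval that separates them. Bézout's theorem gives both restrictions.

By (2), restriction (L) implies
$$\ell_1+\ell_2\le\lfloor d/2\rfloor. \tag{3}$$
Restriction (C) does not imply $\ell_1+\dots+\ell_5\le d$, because some ovals may enclose all five points. The next lemma describes the possible excess.

**Lemma 3.1.** *Suppose that $S$ has at most six empty ovals, satisfies* (L) *and* (C), *and has*
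$$e=\ell_1+\dots+\ell_5-d\ge0.$$
*Then its ovals are arranged in one of the following ways.*

1. *There are $e$ nested ovals surrounding a scheme $T$ with barcode $(\ell_1-e,\ell_2,\dots,\ell_6)$.*
2. *For some $v$ with $0<v\le\min(e,\ell_5-\ell_6)$, there are $e-v$ nested ovals surrounding two disjoint parts. One part is a nest of depth $\ell_6$. The other consists of $v$ nested ovals surrounding a scheme $T$ with barcode $(\ell_1-e,\ell_2,\dots,\ell_5)$.*

*Proof.* We may assume $e>0$. By (3), $\ell_1+\dots+\ell_4\le d$, so $\ell_5>0$.

Let $t$ be the number of ovals enclosing all of $x_1,\dots,x_5$. By (2) and (C), we have $t\ge e$. Let $u\le t$ be the number of ovals enclosing every $x_i$. If $e\le u$, the first case holds.

Otherwise $t>u$, so there is a sixth point $x_6$, lying outside the innermost of the $t$ ovals. Call this oval $\Omega$. An oval that encloses $x_6$ and one of $x_1,\dots,x_5$ must surround $\Omega$, and is therefore one of the $u$ ovals.

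Consequently, the remaining ovals around $x_6$ form a separate nest of depth $\ell_6$. Applying (C) to $x_1,\dots,x_4,x_6$ gives
$$\ell_1+\dots+\ell_4+\ell_6-u\le d.$$
This says that $v=e-u$ is at most $\ell_5-\ell_6$, and the second case holds. ∎

### 3.2. Seven nests

The first two inequalities of (1) follow from (L) and (C). We prove the third.

Choose points $p_1,\dots,p_7$ in general position inside the innermost ovals of the nests, and blow them up. We obtain a surface $X$ of kind (c), all of whose 56 lines are real. The line
$$C_i=-K-E_i$$
is the strict transform of the cubic through the seven points that is singular at $p_i$.

We recall some classical facts [2, Chapters 6 and 8]. The anticanonical map $\psi$ is a double cover of the plane, branched along a quartic. The pairs of lines on $X$ lie over its 28 bitangents. In our situation the quartic has four ovals, and $\mathbb RX$ is the double of their common exterior. The curves $E_i$ and $C_i$ lie over one bitangent $b_i$ and meet over its contact points.

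The bitangents $b_1,\dots,b_7$ form an Aronhold set. In particular, the six contact points of three of them never lie on a conic.

On the other hand, Zeuthen [15] showed that 24 bitangents of such a quartic touch two different ovals, and that the contact points of the other four lie on one conic (see also [6]). Hence at least one of $b_1,b_2,b_3$ touches two different ovals. Call it $b_i$.

The circles $\mathbb RE_i$ and $\mathbb RC_i$ then meet in two points, which cut each circle into two arcs. Consider a loop made of one arc of each circle. We claim that it is non-zero in $H_1(\mathbb RX;\mathbb Z_2)$.

- If the arcs lie over different segments of $\mathbb Rb_i$, then $\psi$ maps the loop homeomorphically onto the non-contractible line $\mathbb Rb_i$.
- If they lie over the same segment, the loop crosses exactly once the circle lying over one of the two ovals.

This proves the claim.

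An oval of the $i$-th nest bounds a Möbius band in $\mathbb RX$ with core $\mathbb RE_i$. Suppose that one of the two arcs of $\mathbb RC_i$ stays in this band. Closing it with either arc of the core gives two loops whose classes differ by the generator of the first $\mathbb Z_2$-homology of the band. One of these classes is zero, contrary to the claim.

Thus both arcs leave the band, and $\mathbb RC_i$ meets each oval of the $i$-th nest at least four times. It meets each oval of the other nests at least twice. Bézout's theorem gives
$$3d\ge2(m_1+\dots+m_7)+2m_i\ge2(m_1+\dots+m_7)+2m_3,$$
as required. ∎

### 3.3. Nests in prescribed position

Identify $\mathbb R^2$ with $\mathbb C$, and put $z(s)=\cos s+2i\sin s$. For $\tau\in\mathbb R/2\pi\mathbb Z$, consider the quarter ellipses
$$a_\tau=\{e^{i\tau}z(s):0<s<\pi/2\},\qquad a'_\tau=\{e^{i\tau}z(s):-\pi/2<s<0\}.$$
The arcs $a_\tau$ and $a_{\tau+\pi}$ lie on one ellipse, so Bézout's theorem bounds the integral below by $2\pi d$. In fact only half of this is possible.

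**Proposition 3.2.** *For every real algebraic curve $C$ of degree $d$,*
$$\int_0^{2\pi}\#(\mathbb RC\cap a_\tau)\,d\tau\le\pi d.$$
*The same holds for $a'_\tau$.*

*Proof.* Let $F$ be an affine equation of $C$, and put $f_\tau(s)=F(e^{i\tau}z(s))$. For all but finitely many $\tau$, this is a non-zero trigonometric polynomial of degree at most $d$.

Factor it as a Laurent polynomial in $e^{is}$. Replace each root $w$ outside the unit disc by $1/\bar w$. We obtain at most $2d$ points $w_\nu(\tau)$ of the closed unit disc such that
$$\log|f_\tau(s)|=c(\tau)+\sum_\nu\log|1-w_\nu(\tau)e^{-is}|.$$
For $j\ge1$ this gives
$$\int_0^{2\pi}\log|f_\tau(s)|\,\sin js\;ds=-\frac\pi j\sum_\nu\operatorname{Im}w_\nu(\tau)^j.$$

The integral of $\log|f_\tau(s)|$ over $\tau$ depends only on $|z(s)|$, so it is even in $s$. By Fubini's theorem,
$$\int_0^{2\pi}\sum_\nu h(w_\nu(\tau))\,d\tau=0 \tag{4}$$
for $h(w)=\operatorname{Im}w^j$. By uniform approximation, (4) holds for the harmonic extension $h$ of any continuous odd function of $s$.

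Let $I$ be a compact subset of $(0,\pi/2)\cup(\pi,3\pi/2)$. It is disjoint from $-I$ modulo $2\pi$. We may therefore take $|h|\le1$ with $h(e^{is})=1$ on $I$.

The number of zeros of $f_\tau$ in $I$ is at most $\sum_\nu(1+h(w_\nu))/2$. By (4), its integral over $\tau$ is at most $2\pi d$. Letting $I$ exhaust the two intervals, we count the intersections with both $a_\tau$ and $a_{\tau+\pi}$. This proves the first statement, and the second follows by reflection. ∎

*Proof of Theorem 1.3.* On the ring $1<|z|<2$, give the point $e^{i\tau}z(s)\in a_\tau$ the coordinates
$$(\tau,t),\qquad t=2\arg z(s)\in(0,\pi).$$
The level curves of $\tau$ are the arcs $a_\tau$, those of $\tau+t$ are the arcs $a'_\sigma$, and those of $t$ are circles.

Fix a small $\delta>0$ and put $\tau_j=2\pi j/n$. Let $A_j$ be the rectangle
$$|\tau-\tau_j|\le(1-\delta)\pi/n,\qquad \delta\le t\le\pi-\delta,$$
from which we remove the hole
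$$|\tau-\tau_j|<\delta\pi/n,\qquad 2\delta<t<\pi-2\delta.$$

Along an arc crossing $A_j$, either $\tau$ varies by at least $(1-2\delta)\pi/n$, or $t$ varies by at least $\delta$. On a curve of degree $e$, the total variation of $\tau$ is at most $\pi e$ by Proposition 3.2. The total variation of $t$ is at most $2\pi e$ by Bézout's theorem for circles. The number of non-overlapping crossing arcs is therefore at most
$$\frac{ne}{1-2\delta}+\frac{2\pi e}{\delta}.$$

The arc $a'_\sigma$ passes through the hole of $A_j$ for a set of $\sigma$ of measure at least $\pi-4\delta$. For these $\sigma$ it meets every oval along $A_j$ at least twice. If a curve of degree $d$ has $m$ ovals along each annulus, Proposition 3.2 gives
$$\pi d\ge2nm(\pi-4\delta).$$
Choose $\delta$ small and then $n$ large. ∎

## 4. Constructions

In Sections 4.1–4.4, the scheme $S$ satisfies the assumptions of Theorem 1.1 together with (L) and (C). We put $k=\lfloor d/2\rfloor$.

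### 4.1. Sums of squares

Suppose that $S$ has fewer than $d$ ovals. Then $\sum\ell_i\le2k$. Take a surface of kind (b) with a single sufficiently long chain. By (3) and Lemma 2.2, the class
$$D_0=(k;\ell_1,\ell_2,\dots)$$
is nef. Choose a divisor without real points in the class $2D_0$. If $d$ is odd, add a real line that misses the blown-up point. Proposition 2.4 now realizes $S$.

Suppose next that $S$ has at most six empty ovals and $\ell_1+\dots+\ell_5<d$. The same argument works on a surface of kind (a) with a single chain.

It remains to treat the two arrangements of Lemma 3.1.

### 4.2. The second plane model

On a surface $X$ of kind (a), the nef class
$$H'=(5;2,2,2,2,2,2)$$
defines another real birational morphism $\beta\colon X\to\mathbb P^2$; see [2]. The preimages of lines under $\beta$ correspond to rational quintics in the original plane.

If the six points form one chain, $\beta$ contracts the curves $E_i-E_{i+1}$ and maps $E_6$ onto a nonsingular conic. Thus $\beta(\bigcup E_i)$ is this conic.

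Choose an affine chart of the second plane in which the conic is an ellipse, and which contains the finitely many points over which $\beta$ is not an isomorphism. The complement of a large disc is a Möbius band. It lifts to $\mathbb RX\setminus\bigcup E_i$, and so embeds in the original plane. This yields the following clean divisors with pairwise disjoint real parts.

- The line at infinity gives a divisor of class $H'$ whose real part is a pseudoline.
- Large concentric circles give divisors of class $2H'$. Their real parts are nested ovals enclosing the blown-up point.

### 4.3. Ovals that leave out the sixth point

**Lemma 4.1.** *There is a surface of kind* (a), *with a chain $p_1,\dots,p_5$ and a separate point $p_6$, that carries the following clean divisors with pairwise disjoint real parts:*

- *a divisor of class $H'$ whose real part is a pseudoline;*
- *any number of divisors of class $2H'$, each having as real part one oval that encloses $p_1$ and $p_6$;*
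- *any number of divisors of class $2H'+2E_6$, each having as real part one oval that encloses $p_1$ but not $p_6$.*

*Proof.* We construct the surface from its second plane model. The conics
$$Q_6:\ x^2+y^2=1,\qquad Q_5:\ x^2+2y^2-2y=0$$
have contact of order four at $q=(0,1)$, and $\mathbb RQ_5$ lies inside $\mathbb RQ_6$. Blow up the chain of five points of $Q_6$ over $q$, and one further real point of $Q_5$.

The result is a surface $X$ of kind (a). Denote its standard classes by $H',E'_1,\dots,E'_6$, and put
$$H=5H'-2\sum_jE'_j,\qquad E_i=2H'-\sum_{j\ne i}E'_j.$$
Then $E_5$ and $E_6$ are the strict transforms of $Q_5$ and $Q_6$. The only $(-2)$-curves are
$$E_i-E_{i+1}=E'_i-E'_{i+1},\qquad 1\le i\le4.$$
Contracting $E_6$, $E_5$ and then these four curves presents $X$ as a surface of kind (a) with the required chains. Moreover, $H'=5H-2\sum E_i$.

The image of $\bigcup E_i$ in the second plane is $Q_5\cup Q_6$. The line at infinity and large circles therefore give the first two kinds of divisors, as in Section 4.2.

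For the third kind, let
$$\gamma=x^2+2y^2-2y-1,$$
regarded as a section of $2H'$. The ellipse $\Gamma=\{\gamma=0\}$ surrounds $\mathbb RQ_5$. It crosses $\mathbb RQ_6$ transversally at $(\pm1,0)$ and nowhere else. Let $\alpha$ be the arc of $\mathbb RE_6$ inside $\Gamma$.

The class $H'+E_6$ is nef. Hence $2H'+2E_6$ has a real section $g$ without real zeros. Let $s$ be an equation of $E_6$, and consider the smooth function
$$f=\gamma s^2/g$$
on $\mathbb RX$. Choose the sign of $g$ so that $f\le0$ inside $\Gamma$.

For small $\varepsilon>0$, the level $f=-\varepsilon$ is regular. Near each end of $\alpha$ there are coordinates in which $f=\xi\eta^2$. Thus this level set is obtained from an inner parallel of $\Gamma$ by surgery along $\alpha$.

Such a surgery gives one circle precisely when $\alpha$, closed up by an arc of $\Gamma$, is a one-sided loop. The region inside $\mathbb RQ_6$ and outside $\Gamma$ is a disc containing no blown-up point. Across this disc, the loop is homotopic to $\mathbb RE_6$, which is one-sided. Hence the level set is one circle.

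The function $f$ is non-negative on the line at infinity and on $\mathbb RE_6$. It is strictly negative on the real exceptional fibre over $p_1$. For small $\varepsilon$, our circle therefore projects to an oval of the original plane that encloses $p_1$ but not $p_6$.

This circle is the real part of the divisor $\gamma s^2+\varepsilon g=0$. Distinct small values of $\varepsilon$ give parallel circles, all lying inside $\Gamma$. ∎

### 4.4. End of the proof of Theorem 1.1

Let $S$, $T$ and $e$ be as in Lemma 3.1. In the first case of that lemma, put $v=0$ and use the surface of Section 4.2. In the second case, use the surface of Lemma 4.1.

Put $r=2e+d-2k$. Since the barcode of $T$ is non-increasing, $\ell_1-e\ge\ell_2$. Inequality (3) then gives
$$(\ell_1-e)+\ell_2+\ell_3+\ell_4\le2(\ell_1-e+\ell_2)\le d-r. \tag{5}$$
The left-hand side equals $d-\ell_5$, so $\ell_5\ge r$.

Define
$$\lambda_1=\ell_1-e-r,\qquad \lambda_i=\ell_i-r\quad(2\le i\le5),\qquad \lambda_6=\lambda_5.$$
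These numbers are non-negative and non-increasing. By the definition of $e$ and by (5),
$$\lambda_1+\dots+\lambda_5=d-5r,\qquad 2(\lambda_1+\lambda_2)\le d-5r.$$
The number $d-5r$ is even. By Lemma 2.2, the class
$$D_0=\bigl((d-5r)/2;\lambda_1,\dots,\lambda_6\bigr)$$
is nef.

Take the sum of the following divisors:

- a divisor of class $2D_0$ without real points;
- the divisor of class $H'$ giving the pseudoline, if $d$ is odd;
- $e-v$ of the divisors of class $2H'$;
- $v$ of the divisors of class $2H'+2E_6$.

The sum is clean, and its class is the nef class
$$2D_0+rH'+2vE_6=\bigl(d;\,2(\ell_1-e),2\ell_2,\dots,2\ell_5,\,2(\ell_5-v)\bigr).$$
Its ovals are exactly the $e$ nested ovals of Lemma 3.1, and $\ell_5-v\ge\ell_6$.

Apply Proposition 2.4. In the first case, insert $T$ at the single blown-up point. In the second case, insert $T$ at $p_1$ and the nest of depth $\ell_6$ at $p_6$. The resulting curve of degree $d$ has scheme $S$. ∎

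### 4.5. Seven nests

We finish the proof of Theorem 1.2. Let $d$ be even, and assume (1).

For small $\varepsilon>0$, the quartic
$$(x^2-1)^2+(y^2-1)^2=\varepsilon$$
has four strictly convex ovals. The four bitangents that do not touch two different ovals therefore have imaginary contact points.

Let $X$ be the double plane branched along this quartic, with real part over the exterior of the ovals. All its lines are real. Choose disjoint lines $E_1,E_2$ over two of these four bitangents, and complete them to seven disjoint lines. Contracting these lines presents $X$ as a surface of kind (c). The cubics corresponding to $C_1=-K-E_1$ and $C_2=-K-E_2$ then have elliptic nodes at $p_1$ and $p_2$.

We claim that the class
$$2C_1+4E_1=(6;0,2,\dots,2)$$
contains any number of clean divisors whose real parts are disjoint pairs of small ovals around $p_1$.

Perturb the first cubic, keeping it through $p_2,\dots,p_7$, so that its node becomes a small oval around $p_1$. On the cubic surface obtained by blowing up $p_2,\dots,p_7$, this curve is a plane section $f=0$ with two real components.

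There is a real quadric $g$ which is positive on the small oval and negative on the other component. Indeed, the two components of a real plane cubic are separated by its polar conic with respect to a point inside its oval.

For small $\eta>0$, the real part of $f^2=\eta g$ consists of two circles parallel to the small oval. Different values of $\eta$ give disjoint pairs. This proves the claim, and the same argument applies at $p_2$.

Now put
$$D=(d/2;m_1,\dots,m_7),\qquad c_i=\max(0,-D\cdot C_i)\quad(i=1,2),$$
and let $D_0=D-c_1C_1-c_2C_2$. By (1), the class $D$ is non-negative on every line of $X$ other than $C_1$ and $C_2$.

The lines $C_1$ and $C_2$ are disjoint. Contract those with $c_i>0$. The class $D_0$ is orthogonal to them, so it is pulled back from the resulting del Pezzo surface. Every line of that surface pulls back to a line $L$ of $X$ with
$$D_0\cdot L=D\cdot L\ge0.$$
Hence $D_0$ is nef.

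Take a divisor of class $2D_0$ without real points. For $i=1,2$, add $c_i$ of the divisors of class $2C_i+4E_i$ constructed above. The sum is clean and has the nef class
$$\bigl(d;\,2(m_1-2c_1),\,2(m_2-2c_2),\,2m_3,\dots,2m_7\bigr).$$
Its real part consists of nests of depths $2c_1$ and $2c_2$ around $p_1$ and $p_2$. Proposition 2.4 inserts the remaining ovals of the seven nests. ∎
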